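\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amssymb,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}
\def\CC{\mathbb C}\def\RR{\mathbb R}\def\BB{\mathbb B}
\def\OO{\mathcal O}\def\cA{\mathcal A}\def\cK{\mathcal K}
\def\cL{\mathcal L}\def\cM{\mathcal M}
\def\Rm{\mathrm{Rm}}\def\Rep{\mathrm{Rep}}\def\Ho{\mathrm H}
\DeclareMathOperator{\Spec}{Spec}

\title[Poisson rigidity of singular Einstein metrics]
{Poisson rigidity of singular K\"ahler--Einstein metrics, with applications to hyperk\"ahler quotients and self-duality moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32Q20, 53D17; Secondary 14B05, 32S60, 53C26, 53D20, 53D30}
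\keywords{Stratified K\"ahler space, singular K\"ahler--Einstein metric, quotient singularity, hyperk\"ahler quotient, self-duality moduli space}

\begin{document}

\begin{abstract}
We prove that a K\"ahler--Einstein metric on a space with canonical singularities is an orbifold metric whenever its Poisson bracket preserves a finitely generated subanalytic smooth structure containing the holomorphic functions. Thus real analytic K\"ahler reduction produces no other Einstein metrics on such spaces, and no smooth structure of this kind turns the singular self-duality moduli space, with Hitchin's metric, into a stratified K\"ahler space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{Ver}, M.~Verbitsky showed that the most direct notion of a singular hyperk\"ahler space allows almost no singularities: if the quaternions act integrably on the cotangent sheaf of a real analytic variety, then the normalization is smooth. Yet singular hyperk\"ahler metrics are plentiful. They live on hyperk\"ahler quotients \cite{DS, May} and on the moduli spaces of the self-duality equations \cite{Hit}, and they belong to the larger class of singular K\"ahler--Einstein metrics \cite{EGZ}.

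Poisson geometry suggests a more flexible notion. Following Sjamaar--Lerman \cite{SL}, one asks only that the \emph{inverse} of the K\"ahler form extend across the singularities, as a bracket on an algebra of continuous functions. This leads to Huebschmann's \emph{stratified K\"ahler spaces} \cite{H04}. Every K\"ahler quotient is such a space, so the singularities can be far from finite quotient singularities. In \cite{H21}, Huebschmann constructs the representation varieties of a surface group as stratified holomorphic symplectic spaces and introduces hyperk\"ahler versions of stratified K\"ahler spaces. He states that hyperk\"ahler quotients are examples, and he raises the question whether Hitchin's metric turns the representation varieties into further examples.

We determine which singular Einstein metrics fit into this theory. Call a smooth structure \emph{tame} when it is locally generated by finitely many continuous subanalytic functions. The smooth structures that come from real analytic reduction are tame. Our main result, Theorem \ref{main}, says that \emph{a K\"ahler metric on a space with canonical singularities is an orbifold metric if and only if its Ricci potential is bounded and its Poisson bracket preserves a tame smooth structure containing the holomorphic functions.} We assume nothing about the full curvature tensor, and the singularities need not be isolated.

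There are three applications. A tame stratified K\"ahler space with hyperk\"ahler strata and bounded potentials becomes an orbifold after normalization (Corollary \ref{hk}); this is the Poisson counterpart of Verbitsky's theorem. A K\"ahler--Einstein metric with a canonical non-quotient singularity cannot be obtained by real analytic K\"ahler reduction (Theorem \ref{quot}). Finally, for tame smooth structures, Huebschmann's question has a negative answer for every connected non-abelian reductive group and every genus at least two (Theorem \ref{hitchin}). It follows as well that the assertion of \cite{H21} about the real Poisson brackets of hyperk\"ahler quotients is incorrect; the Appendix gives an elementary counterexample. The holomorphic Poisson structures of \cite{H21} are unaffected.

The closest earlier results we know are these. Guedj--Guenancia--Zeriahi \cite[Lemma 1.6, Corollary 1.9]{GGZ} show that a K\"ahler--Einstein metric cannot be a smooth K\"ahler \emph{form} at a log terminal singular point. Our theorem is the dual statement, for the bivector. Lytchak--Thorbergsson \cite{LT} characterize the orbifold points of a Riemannian quotient by boundedness of the sectional curvature. For particular conifolds, the failure of the reduced metric to be Ricci-flat was observed in \cite[\S 2.5]{GNS}. Bielawski \cite{Bie} has proposed a twistorial notion of singular hypercomplex space, which we do not treat.

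The proof rests on a Hartogs phenomenon. As in Calabi's work on the diastasis, we treat holomorphic and antiholomorphic functions as independent variables. On the resulting formal complexification the Poisson tensor is regular by assumption, and the volume form is regular because the singularities are canonical. Since the two are inverse to each other, neither degenerates along a divisor. Hence the Levi-Civita connection has no poles in codimension one, and all scalar invariants of the metric extend across the singularities. A limit of normal coordinate systems then gives an orbifold chart.

\section{Stratified K\"ahler spaces with tame smooth structure}

\subsection{Tame smooth structures}
Let $Y$ be a reduced complex space with a complex analytic stratification and a K\"ahler structure on each stratum. A \emph{smooth structure} is an algebra $C^\infty(Y)$ of continuous real functions that are smooth on the strata. It makes $Y$ a \emph{stratified K\"ahler space} when it is closed under the stratumwise Poisson bracket and contains, locally, the real and imaginary parts of the holomorphic functions \cite[\S 3.1]{H21}.

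\begin{defi}
A smooth structure is \emph{tame} if, near each point, there is a continuous subanalytic map $u$ to some $\RR^r$ such that the germs of $C^\infty(Y)$ at that point are exactly the germs $F\circ u$ with $F$ smooth.
\end{defi}

We shall use only the following part of this structure. Let $X$ be a normal complex space of dimension $n$, let $S\supseteq X_{\rm sing}$ be a nowhere dense analytic subset, and let $\omega$ be a K\"ahler form on $U=X\setminus S$.

\begin{defi}
The form $\omega$ is \emph{tame Poisson} if, near each point of $X$, there is a continuous subanalytic map $u=(u_1,\dots,u_r)$ to $\RR^r$, smooth on $U$, with the following properties.
\begin{enumerate}
\item[(T1)] The $u_\alpha$ include the real and imaginary parts of the components of a holomorphic map $z\colon X\to\CC^N$ which is the normalization of its image.
\item[(T2)] On $U$ we have $\{u_\alpha,u_\beta\}=c_{\alpha\beta}\circ u$ for smooth functions $c_{\alpha\beta}$.
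\end{enumerate}
\end{defi}

A stratified K\"ahler space with tame smooth structure induces a tame Poisson form on each component of its normalization.

\subsection{Canonical singularities}
Recall that $X$ has \emph{canonical singularities} if some multiple $mK_X$ is locally trivial and a local generator $\Omega$ of it extends holomorphically to a resolution. Put $E=|\Omega|_\omega^2$. The Ricci form of $\omega$ is $\frac1m dd^c\log E$. We say that $\omega$ has \emph{bounded Ricci potential} if $\log E$ is bounded near each point of $X$. This holds by definition for the singular K\"ahler--Einstein metrics with bounded potentials of \cite{EGZ}. It implies that $\omega$ has locally finite volume.

\begin{lem}\label{val}
Let $X$ have canonical singularities, let $\cM$ be the field of meromorphic germs at $y\in X$, and let $D$ be a valuation ring of $\cM$ containing $\OO_{X,y}$. Then
\[
\Omega=h\,(dw_1\wedge\dots\wedge dw_n)^{\otimes m}\quad\text{with }h,w_1,\dots,w_n\in D.
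\]
If $D\ne\cM$, we can take $w_1$ in the maximal ideal of $D$.
\end{lem}

\begin{proof}
A projective resolution of the germ $(X,y)$ defines a resolution of $\Spec\OO_{X,y}$. The ring $D$ dominates the local ring of a point $\eta$ of this resolution, and $\eta$ is the generic point only if $D=\cM$. The module of (finite) differentials at $\eta$ has a basis $dw_1,\dots,dw_n$ with $w_i\in\OO_\eta$. In characteristic zero the $w_i$ may be chosen to include a regular system of parameters. Finally, $\Omega$ is regular at $\eta$.
\end{proof}

\subsection{The rigidity theorem}
We call $(X,\omega)$ a \emph{K\"ahler orbifold} if $X$ is locally of the form $\BB/\Gamma$, where $\BB\subseteq\CC^n$ is a ball and $\Gamma$ is a finite linear group without reflections, and if the pullback of $\omega$ extends to a smooth K\"ahler form on $\BB$.

\begin{thm}\label{main}
Let $X$ have canonical singularities. Then $(X,\omega)$ is a K\"ahler orbifold if and only if $\omega$ is tame Poisson and has bounded Ricci potential.
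\end{thm}

One direction is immediate. For an orbifold, let $u$ be a system of generators of the real invariant polynomials which includes the real and imaginary parts of generators of the holomorphic ones. Then (T2) holds by Schwarz's theorem \cite{Sch}, and $E$ is smooth and positive on $\BB$. The next section proves the other direction.

\section{Local structure of a tame Poisson metric with bounded Ricci potential}

\subsection{Notation}
Fix $x\in X$. After shrinking, we may assume that $X$ is connected, that $u$, $z$, $\Omega$ are defined on $X$, that $\log E$ is bounded, and that $z$ is a proper map to the ball of radius $4\rho$ with $z^{-1}(0)=\{x\}$. For $y\in X$, let $\OO'_y$ be the ring of germs at $y$ of holomorphic functions of $z$. It is a domain with normalization $\OO_{X,y}$.

After a linear change of $z$, the map $(z_1,\dots,z_n)$ has discrete fibres. Write
\[
(dz_1\wedge\dots\wedge dz_n)^{\otimes m}=(j_1/j_2)\,\Omega,
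\]
where $j_1,j_2$ are holomorphic functions of $z$. Choose a nonzero holomorphic function $s$ of $z$ which is a multiple of $j_1j_2$, vanishes on $S$, and satisfies $|s|^2\le e^{-1}$. We replace $S$ by $\{s=0\}$; by continuity this does not affect the conclusion. Now $z_1,\dots,z_n$ are local coordinates on $U$. With $\delta=\det\langle dz_i,dz_k\rangle_{1\le i,k\le n}$ we have
\begin{equation}\label{basic}
\delta^m|j_2|^2=E\,|j_1|^2 .
\end{equation}

Let $\cA$ be the algebra of complex-valued smooth functions of $u$. It is closed under the bracket. It contains $\delta$, since $\langle dz_i,dz_k\rangle$ is a constant multiple of $\{z_i,\bar z_k\}$. Put
\[
\cK=\cA[(\delta|s|^2)^{-1}].
\]
The coordinate vector fields $\partial_i,\bar\partial_i$ are $\cK$-linear combinations of the derivations $\xi_\alpha=\{u_\alpha,\cdot\}$, and conversely. Hence $\cK$ is stable under $\partial_i,\bar\partial_i$ and contains $E$ and the components of the metric $g$ and of its inverse.

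An \emph{invariant} is a real polynomial in the complete metric contractions of tensor products of the tensors
\[
\nabla^k\Rm,\qquad\nabla^ku_\alpha,\qquad\nabla^kE\qquad(k\ge0).
\]
Invariants belong to $\cK$. If $I$ is an invariant, so is $|\nabla^kI|^2$.

An \emph{admissible arc at $y$} is an analytic arc $\gamma\colon[0,\varepsilon)\to X$ such that $\gamma(0)=y$, the map $u\circ\gamma$ is analytic, and $\gamma(t)\in U$ for $t>0$. By \eqref{basic}, $\delta\circ\gamma$ vanishes to finite order. So, for $f\in\cK$, the function $f\circ\gamma$ is a smooth function divided by a power of $t$, and Taylor expansion gives a homomorphism $\gamma^*\colon\cK\to\CC((t))$. The function $f\circ\gamma$ is bounded near $0$ if and only if $\gamma^*f\in\CC[[t]]$.

\subsection{The Levi-Civita connection on the formal complexification}

\begin{prop}\label{arcs}
Let $I$ be an invariant and $y\in X$. Then $I$ has a finite limit along every admissible arc at $y$, and only finitely many limits occur.
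\end{prop}

\begin{proof}
In this proof, $\cA$ and $\cK$ denote the algebras of germs at $y$.

\emph{Step 1: a complete local Poisson domain.} Let $A=\CC[[u-u(y)]]$, the $u_\alpha$ being regarded as independent variables. Let $\mathfrak a\subseteq A$ be the ideal generated by the Taylor series of the smooth functions $F$ with $F\circ u=0$ near $y$. The Taylor series of the $c_{\alpha\beta}$ define derivations $\xi_\alpha$ of $A$ which preserve $\mathfrak a$. In characteristic zero they also preserve each of the finitely many minimal primes over $\mathfrak a$ \cite{Sei}.

Let $\gamma$ be an admissible arc at $y$. The homomorphism $\gamma^*\colon A\to\CC[[t]]$ kills $\mathfrak a$, hence one of these primes, say $\mathfrak q$. Put $R=A/\mathfrak q$ and let $L$ be its field of fractions. Since $\gamma^*(\delta|s|^2)\neq0$, Taylor expansion gives a homomorphism $\cK\to L$ which commutes with the $\xi_\alpha$.

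Let $T$ be the $L$-span of the $\xi_\alpha$ in the derivations of $L$. Members of $T$ and their commutators obey the chain rule for power series, so they are determined by their values on the $u_\alpha$. The linear relations between the $\xi_\alpha$ and the $\partial_i,\bar\partial_i$ therefore carry over from $\cK$, and $T$ has a basis of commuting derivations $\partial_i,\bar\partial_i$. Its dual splits as $T^*=T^*_+\oplus T^*_-$, with bases $dz_i$ and $d\bar z_i$. The coordinate formulas define on $T$ a Poisson tensor $\Pi$, a metric, and a Levi-Civita connection. The invariants computed from these are the images in $L$ of the invariants in $\cK$. We make no claim that $R$ has dimension $2n$.

The normalization $\tilde R$ of $R$ is a complete Noetherian local domain with residue field $\CC$. The bracket preserves $R$. By Kaledin's theorem \cite{Kal}, a Poisson bracket on an excellent Noetherian domain of characteristic zero extends to the normalization, so the bracket preserves $\tilde R$.

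The map $\OO'_y\to R$ is injective. Indeed, its kernel meets the ring of convergent power series in $z_1,\dots,z_n$ at $y$ in a proper ideal stable under all $\partial_i$, hence in zero, and $\OO'_y$ is a domain finite over that ring. Thus $\cM\subseteq L$ and $\OO_{X,y}\subseteq\tilde R$, with $d\cM\subseteq T^*_+$. The same holds for antiholomorphic germs and $T^*_-$.

Extend $\gamma^*$ to a homomorphism from $\tilde R$ to the integral closure of $\CC[[t]]$ in an algebraic closure of $\CC((t))$. It sends the maximal ideal to elements of positive order. Consequently:
\begin{enumerate}
\item[$(*)$] If the image of $f\in\cK$ lies in $\tilde R$, then $f\circ\gamma$ converges to the residue class of $f$ in $\CC$.
\end{enumerate}

\emph{Step 2: nondegeneracy in codimension one.} Let $D$ be the localization of $\tilde R$ at a prime of height one. It is a discrete valuation ring closed under the bracket. Let $\cL\subseteq T^*$ be the $D$-span of $dD$. For $f\in D$ we have $df(\xi_\alpha)=\{u_\alpha,f\}\in D$, and the $\xi_\alpha$ span $T$. Hence $\cL$ is finitely generated, and so free of rank $2n$. The form $\Pi$ takes values in $D$ on $\cL$.

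Put $\cL_\pm=\cL\cap T^*_\pm$. Let $e_\pm$ generate $\bigwedge^n\cL_\pm$ and let $e$ generate $\bigwedge^{2n}\cL$. Then
\[
e_+\wedge e_-=\kappa\,e,\qquad \langle\Pi^n,e\rangle=\lambda,\qquad\text{with }\kappa,\lambda\in D .
\]
Lemma \ref{val}, applied to $D\cap\cM$, and its conjugate give $\Omega=h_+e_+^{\otimes m}$ and $\overline\Omega=h_-e_-^{\otimes m}$ with $h_\pm\in D$. By \eqref{basic}, up to a nonzero constant,
\begin{equation}\label{product}
E=h_+h_-(\kappa\lambda)^m .
\end{equation}
Thus $E\in D$ for every $D$, whence $E\in\tilde R$. Since $E$ is bounded away from zero along $\gamma$, property $(*)$ shows that $E$ is a unit of $\tilde R$. By \eqref{product}, $\kappa$ and $\lambda$ are units of $D$. This means that $\cL=\cL_+\oplus\cL_-$ and that $\Pi$ is a perfect pairing on $\cL$. The inverse metric is obtained from $\Pi$ by composing with $\pm i$ on $T^*_\pm$, so it too is a perfect pairing on $\cL$.

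\emph{Step 3: the connection.} The dual lattice $\cL^\vee=\{\xi\in T;\ \xi(D)\subseteq D\}$ is closed under commutators, and the metric is a perfect pairing on it. By Koszul's formula, $\nabla_\xi\eta\in\cL^\vee$ for $\xi,\eta\in\cL^\vee$. In a basis of $\cL^\vee$, the tensors $\nabla^k\Rm$, $\nabla^ku_\alpha$, $\nabla^kE$ therefore have components in $D$, and so $I\in D$. As $D$ was arbitrary, $I\in\tilde R$. By $(*)$, $I\circ\gamma$ converges, and the limit depends only on $\mathfrak q$.
\end{proof}

\subsection{From arcs to neighborhoods}
Let $W$ be the closure of $\{|z|<3\rho\}$. Apply the uniformization theorem for compact subanalytic sets to the graph of $u|_W$, discard the components on which $s$ vanishes identically, and resolve $|s|^2$ \cite[Theorem 0.1, Corollary 4.9]{BM}. We obtain a compact real analytic manifold $P$ and an analytic map $\psi\colon P\to X$ with image $W$, such that $u\circ\psi$ is analytic and $|s|^2\circ\psi$ is locally a monomial times a unit.

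\begin{lem}\label{unif}
If $f\in\cK$ is bounded along every admissible arc, then $f\circ\psi$ extends smoothly to $P$. In particular, $f$ is bounded on $W\cap U$.
\end{lem}

\begin{proof}
Work in a chart where $|s|^2\circ\psi$ is a monomial times a unit. Its factors $|j_1|^2\circ\psi$ and $|j_2|^2\circ\psi$ are of the same form. A line parallel to a coordinate axis, along which the other coordinates are nonzero, yields an admissible arc. If the quotient of a smooth function by a monomial is bounded along these lines, then Taylor's formula, applied to one variable at a time, shows that the quotient is smooth.

By \eqref{basic}, this applies to $E\circ\psi$, which is thus smooth and positive. Again by \eqref{basic}, we can write $f=F/(E^k|s|^{2l})$ with $F\in\cA$. The same observation now applies to $(E^kf)\circ\psi$.
\end{proof}

\begin{prop}\label{holder}
Every invariant $I$ is bounded on $W\cap U$ and has a limit $I(x)$ at $x$. For some $C>0$ and $0<\theta\le1$,
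\[
|I-I(x)|\le C|z|^\theta\quad\text{on }W\cap U .
\]
\end{prop}

\begin{proof}
By Proposition \ref{arcs} and Lemma \ref{unif}, $I\circ\psi$ is smooth on $P$. Its values on $\psi^{-1}(x)$ form the cluster set of $I$ at $x$. Each of them is a limit along an admissible arc, so this set is finite. Since $X$ is normal, $x$ has arbitrarily small neighborhoods which meet $U$ in a connected set. The cluster set is therefore connected, and hence a single point. Thus $|I\circ\psi-I(x)|$ is at most a constant times the distance to $\psi^{-1}(x)$. By {\L}ojasiewicz's inequality \cite[Theorem 6.4]{BM}, this distance is at most a constant times a positive power of $|z\circ\psi|$.
\end{proof}

\subsection{Geodesics}
The metric on $U$ is incomplete, but its geodesics rarely meet $S$. Put $V=\{|z|<\rho\}\cap U$.

\begin{lem}\label{geod}
There is $\varepsilon>0$ such that almost every unit speed geodesic starting in $V$ exists for time $\varepsilon$ and stays in $\{|z|<2\rho\}\cap U$.
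\end{lem}

\begin{proof}
Since $|\nabla z|$ is bounded on $W\cap U$, we can choose $\varepsilon$ so that these geodesics stay in $\{|z|<2\rho\}$ for as long as they exist. The function $\sigma=-\log|s|^2\ge1$ is harmonic on $U$. A geodesic can cease to exist only if $\sigma$ is unbounded along it.

Let $\chi$ be a smooth function of $|z|^2$ which equals $1$ for $|z|\le2\rho$ and is supported in $\{|z|<3\rho\}$. For $c>1$, the Lipschitz function $\chi^2(\sigma^{-1}-c^{-1})_+$ has compact support in $U$. Testing $\Delta\sigma=0$ against it and using the Cauchy--Schwarz inequality gives
\[
\int_{\sigma<c}\chi^2|\nabla\log\sigma|^2\le4\int|\nabla\chi|^2 .
\]
The right-hand side is finite because $|\nabla\chi|$ is bounded and the volume is finite. Hence $|\nabla\log\sigma|$ is integrable over $\{|z|<2\rho\}\cap U$. The geodesic flow preserves Liouville measure, so $|\nabla\log\sigma|$ has finite integral along almost every one of our geodesics. Along those, $\sigma$ stays bounded.
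\end{proof}

For a function $f$ and $v\in\mathrm T_pU$, write
\[
f^l_p(v)=\sum_{k\le l}\frac1{k!}\nabla^kf(v,\dots,v).
\]
Let $I$ be an invariant. All covariant derivatives of $I$ and $z$ are bounded on $W\cap U$. Combining Proposition \ref{holder} with Taylor's formula along the geodesics of Lemma \ref{geod}, we obtain
\begin{equation}\label{transfer}
|I^l_p(v)-I(x)|\le C_l|v|^{l+1}+C\bigl(|z^l_p(v)|+C_l|v|^{l+1}\bigr)^\theta
\end{equation}
for almost all $(p,v)$ with $p\in V$ and $|v|\le\varepsilon$. Both sides are continuous, so \eqref{transfer} holds for all such $(p,v)$.

\subsection{A formal chart}\label{chart}
Let $\gamma$ be an admissible arc at $x$; such arcs exist by the construction of $P$. In the coordinate frame, the matrix of the metric along $\gamma$ is bounded below, and its entries are smooth functions divided by powers of $t$. After replacing $t$ by $t^2$, the Gram--Schmidt process gives an orthonormal frame along $\gamma$ whose components have the same form. Let $v\in\RR^{2n}$ be the corresponding normal coordinates at $\gamma(t)$. Taylor expansion in $v$ and then in $t$ gives a homomorphism
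\[
\cK\longrightarrow\CC((t))[[v]],\qquad f\longmapsto f(t,v),
\]
and similar expansions of $g$ and of the complex structure $J$.

The Taylor coefficients of $g$ and $J$ in normal coordinates are polynomials in the components of $J$ and of the $\nabla^k\Rm$. By Proposition \ref{holder}, the expansions of $g$, $J$ and all invariants therefore have entries in $\CC[[t,v]]$. Denote reduction modulo $t$ by a hat. Then $(\hat g,\hat J)$ is a formal K\"ahler structure on $(\RR^{2n},0)$ with normal coordinates $v$, and $\hat E$ is a unit. Each $\hat I$ is the invariant $I$ formed from $\hat g,\hat u,\hat E$. By the formal Frobenius theorem there are formal holomorphic coordinates $\zeta$, so that $\CC[[v]]=\CC[[\zeta,\bar\zeta]]$ and $\hat z\in\CC[[\zeta]]^N$.

\begin{lem}\label{inj}
The homomorphism $\OO'_x\to\CC[[\zeta]]$, $f\mapsto f(\hat z)$, is injective. In particular, $\hat\delta\ne0$.
\end{lem}

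\begin{proof}
Since $\gamma^*\delta\ne0$, the derivations $\partial_i$ act on $\CC((t))[[v]]$. As in Step 1 above, it follows that $f\mapsto f(z(t,v))$ embeds $\OO'_x$ in $\CC[[t,v]]$. By normality it embeds $\OO_{X,x}$ as well.

Let $D$ be the localization of $\CC[[t,v]]$ at $(t)$. Suppose that some nonzero $f\in\OO'_x$ has $\hat f=0$. Then $D\cap\cM\ne\cM$, and Lemma \ref{val} gives $\Omega=h(dw_1\wedge\dots\wedge dw_n)^{\otimes m}$ with $h,w_i\in D$ and $w_1\in tD$. The derivations $\partial/\partial v_k$ preserve $D$ and $tD$. So the coefficients of $\Omega$ in the coordinates $v$ lie in $tD$. The inverse metric has entries in $\CC[[t,v]]$, whence $E=|\Omega|^2\in tD$. This is impossible, since $\hat E$ is a unit.

Thus $\hat j_1\neq0$, and $\hat\delta\neq0$ by \eqref{basic}.
\end{proof}

The next argument is in the spirit of Singer's work on infinitesimally homogeneous spaces \cite{Sin}.

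\begin{lem}\label{finite}
The components of $\hat z$ generate an ideal of finite codimension in $\CC[[\zeta]]$.
\end{lem}

\begin{proof}
Otherwise $\hat z$ vanishes along a nonconstant formal curve $\zeta(\tau)$ through the origin. Taking $\tau$ real, we obtain a real formal arc
\[
c(\tau)=c_d\tau^d+\dots\in\RR[[\tau]]^{2n},\qquad d\ge1,\quad c_d\ne0,\quad\hat z(c(\tau))=0 .
\]
In \eqref{transfer}, put $p=\gamma(t)$, let $t\to0$, and substitute for $v$ the truncation of $c(\tau)$ at order $l$. We find that $\hat I(c(\tau))-I(x)$ has order at least $\theta(l+1)$, for every $l$. So every invariant is constant along $c$.

Let $\mathrm{Exp}(c,v)$ be the formal exponential map of $\hat g$ at the point $c$, in the frame obtained from the coordinate frame by the Gram--Schmidt process. Since $\mathrm{Exp}(0,v)=v$ and $\mathrm{Exp}(c,0)=c$,
\[
\mathrm{Exp}(c(\tau),v)=v+\tau^d\eta(v)+O(\tau^{d+1})
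\]
for a formal vector field $\eta$ with $\eta(0)=c_d$. Let $Z_l(\tau)$ be the $l$-jet in $v$ of $\hat z(\mathrm{Exp}(c(\tau),v))$. This is a formal arc in the finite-dimensional $\mathrm O(2n)$-module of $l$-jets. Its components are those of the symmetrized tensors $\nabla^k\hat z$, $k\le l$, at $c(\tau)$. By Weyl's first fundamental theorem, every $\mathrm O(2n)$-invariant polynomial in these components is an invariant in our sense, and so is constant along $Z_l(\tau)$.

Invariant polynomials separate the orbits of a compact group. By {\L}ojasiewicz's inequality, a sufficiently high truncation of $Z_l(\tau)$ thus stays within $O(\tau^{d+1})$ of the orbit of $Z_l(0)$. Hence the coefficient of $\tau^d$ in $Z_l(\tau)$ is tangent to that orbit. In other words, there is $A_l\in\mathfrak{so}(2n)$ such that the vector field $\xi=\eta-A_lv$ satisfies
\[
\xi(\hat z)\equiv0\mod(v)^{l+1}.
\]
Let $Q$ be the real Jacobian determinant of $(\hat z_1,\dots,\hat z_n)$. By Lemma \ref{inj}, $Q\ne0$. Cramer's rule gives $Q\,\xi\equiv0$ modulo $(v)^{l+1}$. As $\xi(0)=c_d\neq0$, this is false once $l$ is at least the order of $Q$.
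\end{proof}

\begin{prop}\label{quotsing}
The germ $(X,x)$ is isomorphic to $(\CC^n/\Gamma,0)$ for a finite linear group $\Gamma$ without reflections.
\end{prop}

\begin{proof}
By Lemma \ref{finite}, $\CC[[\zeta]]$ is finite over the completion of $\OO'_x$. That completion is a domain of dimension $n$, so it injects. Passing to its normalization, we obtain a finite extension $\widehat\OO_{X,x}\subseteq\CC[[\zeta]]$.

Let $H=\det(\partial\hat z_i/\partial\zeta_k)_{1\le i,k\le n}$. Then $\hat\delta$ is a unit times $|H|^2$. By \eqref{basic}, $|H^m\hat j_2|^2$ and $|\hat j_1|^2$ differ by a unit of $\CC[[\zeta,\bar\zeta]]$. By unique factorization, $H^m\hat j_2/\hat j_1$ is a unit of $\CC[[\zeta]]$. So $\Omega$ pulls back to a generator of the pluricanonical module, and the extension is unramified in codimension one.

Its Galois closure is then unramified in codimension one over $\CC[[\zeta]]$. By purity of the branch locus, the Galois closure equals $\CC[[\zeta]]$. Thus $\widehat\OO_{X,x}=\CC[[\zeta]]^\Gamma$ for a finite group $\Gamma$, which we may linearize and which has no reflections. Formally isomorphic analytic germs are isomorphic \cite{Art}.
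\end{proof}

\subsection{The metric in the chart}
\begin{proof}[End of the proof of Theorem \ref{main}]
Shrink $X$ so that there is a quotient map $q\colon\BB\to X=\BB/\Gamma$. Let $w$ denote the linear coordinates on $\BB$. We pull back all data by $q$ and adjoin the real and imaginary parts of $w$ to $u$. The derivatives $\partial w_k/\partial z_i$ are holomorphic functions of $w$ divided by $s$. Hence the functions $|\nabla^lw_k|^2$ lie in the enlarged algebra $\cK$. We claim that they are bounded along every admissible arc in $\BB$.

The preceding subsections apply at every point of $X$. After replacing $\Gamma$ by a stabilizer, we may therefore assume that the arc starts at the origin. Its image $\gamma$ in $X$ defines, as in Subsection \ref{chart}, a morphism
\[
\Spec\CC[[t,v]]\longrightarrow\Spec\CC[[w]]^\Gamma .
\]
By Lemma \ref{finite}, the preimage of the singular locus has codimension at least two in $\{t=0\}$, and hence in $\Spec\CC[[t,v]]$. The quotient map is \'etale over the regular locus. By purity, the morphism lifts to $\Spec\CC[[w]]$. Each $w_k$ is a root of a monic polynomial with $\Gamma$-invariant coefficients, and the lift splits this polynomial over $\CC[[t,v]]$. The expansion of $w_k$ along the arc, which a priori lies in the domain $\CC((t))[[v]]$, therefore lies in $\CC[[t,v]]$. So does the expansion of $g$, and the claim follows.

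The proof of Lemma \ref{unif} used only \eqref{basic}, the bounds on $E$, and subanalyticity. It thus applies on $\BB$ and shows that all $|\nabla^lw_k|$ are bounded near the origin. In particular, the matrix $\langle dw_i,dw_k\rangle$ and all its covariant derivatives are bounded. Its determinant is comparable to $E^{1/m}$, because $q^*\Omega$ has no zeros, and so is bounded below. The vector fields $\partial/\partial w_i$ are obtained from the gradients of the $\bar w_k$ by the inverse matrix, so they too have bounded covariant derivatives of all orders.

It follows that all partial derivatives of $\langle dw_i,dw_k\rangle$ are bounded off $q^{-1}(S)$. This set has real codimension two, so the matrix extends smoothly across it, and the extension is positive definite. Hence $q^*\omega$ extends to a smooth K\"ahler form.
\end{proof}

\section{Einstein metrics and reduction}

\subsection{Bounded Ricci curvature}
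We say that $\omega$ has \emph{bounded potentials} if, near each point of $X$, we have $\omega=dd^c\varphi$ on $U$ with $\varphi$ bounded.

\begin{cor}\label{ricci}
Suppose that $X$ has canonical singularities, or that $X$ is normal and $K_X$ is Cartier. Suppose that $S$ has codimension at least two and that $\omega$ has bounded potentials and bounded Ricci curvature. If $\omega$ is tame Poisson, then $(X,\omega)$ is a K\"ahler orbifold.
\end{cor}

\begin{proof}
For large $C$, both functions $C\varphi\pm\log E$ are plurisubharmonic on $U$. On a normal space, such functions extend across analytic sets of codimension two \cite{GR}, so they are locally bounded above. Hence the Ricci potential is bounded.

On a resolution, $\varphi$ extends to a bounded plurisubharmonic function, so $\omega^n$ has locally finite mass \cite{BT}. If $K_X$ is Cartier, a local generator $\Omega$ is therefore square integrable and extends holomorphically to the resolution. Thus the singularities are canonical in either case, and Theorem \ref{main} applies.
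\end{proof}

\begin{cor}\label{hk}
Let $Y$ be a stratified K\"ahler space with tame smooth structure. Suppose that its strata are hyperk\"ahler and that the K\"ahler forms of the open strata have bounded potentials. Then the normalization of $Y$ is a hyperk\"ahler orbifold.
\end{cor}

\begin{proof}
The strata have even complex dimension. In each component of the normalization, the complement of the open stratum thus has codimension at least two. The top power of the holomorphic symplectic form trivializes the canonical sheaf, and the metric is Ricci-flat. So Corollary \ref{ricci} applies. In an orbifold chart, the holomorphic symplectic form extends by Hartogs' theorem and remains parallel.
\end{proof}

\subsection{K\"ahler and hyperk\"ahler quotients}
Let $M$ be a real analytic K\"ahler manifold with a hamiltonian action of a compact group $K$ which extends to a holomorphic action of $K^\CC$. Let $\mu$ be the momentum mapping. The quotient $M/\!/K=\mu^{-1}(0)/K$ is a normal complex space, and the reduced K\"ahler forms have bounded potentials \cite{HL}. For a closed complex subspace $Y\subseteq M/\!/K$, let $C^\infty(Y)$ consist of the functions induced by $C^\infty(M)^K$.

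This smooth structure is tame. Indeed, by the slice theorem and \cite{Sch}, the invariant smooth functions near an orbit are the smooth functions of finitely many invariant analytic functions $u$. The graph of $u$ over a compact neighborhood in $Y$ is the analytic image of a compact semianalytic subset of $\mu^{-1}(0)$. Moreover, $C^\infty(Y)$ locally contains the holomorphic functions, since these extend to invariant holomorphic functions on open subsets of $M$.

When $M$ is hyperk\"ahler, with complex structure $\mathsf I$, and the action is trihamiltonian, the hyperk\"ahler quotient $M_0$ is such a subspace. Its orbit type decomposition is a complex analytic stratification with hyperk\"ahler strata \cite{DS, May, H21}. The metric of $M$ is automatically real analytic.

\begin{thm}\label{quot}
\begin{enumerate}
\item Suppose that $M/\!/K$ has canonical singularities and that the reduced metric has bounded Ricci potential, for instance that it is K\"ahler--Einstein in the sense of \cite{EGZ}. Then $M/\!/K$ is a K\"ahler orbifold.
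\item Let $M_0$ be a hyperk\"ahler quotient as above. If, near a point, $C^\infty(M_0)$ is closed under the stratumwise Poisson bracket of $\omega_{\mathsf I}$, then the normalization of $M_0$ is a hyperk\"ahler orbifold over a neighborhood of that point.
\end{enumerate}
\end{thm}

\begin{proof}
The algebra $C^\infty(M/\!/K)$ is closed under the reduced bracket \cite{SL}, so (1) follows from Theorem \ref{main}. Claim (2) follows from Corollary \ref{hk}.
\end{proof}

\begin{rema}
The hypothesis on the Ricci potential cannot be dropped. The conifold is the K\"ahler quotient of $\CC^4$ by the circle with weights $(1,1,-1,-1)$. It is canonical, its reduced metric is tame Poisson, and it is not an orbifold. Tameness cannot be dropped either; see the Appendix. We do not know whether Theorem \ref{main} extends to log terminal singularities.
\end{rema}

\section{Representation varieties with Hitchin's metric}

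Let $\pi$ be the fundamental group of a closed Riemann surface of genus $\ell\ge2$, and let $G$ be a connected complex reductive group. Let $\mathcal R$ be the connected component of $\Rep(\pi,G)=\mathrm{Hom}(\pi,G)/\!/G$ which contains the trivial representation. It is a stratified holomorphic symplectic space \cite[Theorem 5.1]{H21}. Through the nonabelian Hodge correspondence \cite{Hit, Sim}, its strata carry Hitchin's hyperk\"ahler metric. Let $\omega$ be the K\"ahler form which belongs to the complex structure of $\mathcal R$.

\begin{thm}\label{hitchin}
Suppose that $G$ is not abelian. Then no tame smooth structure on $\mathcal R$ which locally contains the holomorphic functions is closed under the Poisson bracket of $\omega$. More precisely, no such structure exists near a point over which the normalization of $\mathcal R$ has a non-quotient singularity, and $\mathcal R$ contains such points.
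\end{thm}

\begin{proof}
A constant multiple of the squared $L^2$-norm of the Higgs field is a potential for $\omega$ \cite{Hit}, and it is continuous on $\mathcal R$. By Corollary \ref{hk}, it only remains to exhibit a non-quotient singularity. We use the local model of $\mathcal R$ at a semisimple representation $\varrho$: it is the complex symplectic quotient of $\Ho^1(\pi,\mathfrak g_\varrho)$ by the stabilizer of $\varrho$; see \cite{GM} and \cite[Remark 5.3]{H21}.

For positive integers $k_1,\dots,k_d$, put
\[
Y_d=\Bigl\{(a,b)\in\CC^d\times\CC^d;\ \sum k_ia_ib_i=0\Bigr\}/\!/\CC^*,
\]
where $a_i$ has weight $k_i$ and $b_i$ has weight $-k_i$. Let $d\ge3$. Then $Y_d$ is normal, and the quotient of the locus $a\ne0$ is a projective modification of $Y_d$. Its exceptional set is a weighted projective space of codimension $d-1\geq2$. Quotient singularities are $\mathbb Q$-factorial and so admit no nontrivial small projective modification. Hence the vertex of $Y_d$ is not a quotient singularity, and neither is its product with any normal germ.

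Let $L\subset G$ be a maximal proper Levi subgroup, with $\mathfrak g=\mathfrak n^-\oplus\mathfrak l\oplus\mathfrak n$. Choose $\varrho\colon\pi\to L$ with Zariski dense image which factors through a free group of rank $\ell$. It defines a point of $\mathcal R$. Its stabilizer is the center of $L$, which acts on $\mathfrak g$ through $\CC^*$, with positive weights on $\mathfrak n$. As $\Ho^0(\pi,\mathfrak n)=\Ho^2(\pi,\mathfrak n)=0$, the local model is
\[
\Ho^1(\pi,\mathfrak l)\times Y_d,\qquad d=(2\ell-2)\dim\mathfrak n .
\]
We can arrange that $d\ge3$ unless $\ell=2$ and all simple factors of $G$ have rank one.

In the remaining case, the local model at the trivial representation is a product of a vector space and copies of $Z=\{B\in\mathfrak{sp}_4;\ B^2=0\}$ \cite{LS}. Realize $Y_4$, with all $k_i=1$, by pairs of orthogonal vectors $a,b$ in a symplectic space $\CC^4$. The symmetric product $(a,b)\mapsto ab$ exhibits $Y_4$ as a double cover of the normalization of $Z$. This cover is branched only where $a$ and $b$ are proportional, that is, in codimension two. A normal finite cover of a quotient singularity which is \'etale in codimension one is again a quotient singularity. So the normalized local model is not a quotient singularity.
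\end{proof}

\begin{rema}
The finite-dimensional construction in \cite{H21} presents $\mathcal R$ as a closed complex subspace of a K\"ahler quotient of $G^{2\ell}$. The smooth structure which this presentation induces is tame, so Theorem \ref{hitchin} applies to it.
\end{rema}

\section*{Appendix: The real Poisson brackets of a hyperk\"ahler quotient}

Theorem 3.20 of the 2021 preprint \cite{H21} states that $C^\infty(M_0)$ is closed under the three real brackets, and the stratified K\"ahler structure of Theorem 3.23 there depends on this. The proof identifies the reduced bracket with the restriction of the bracket on $M$. However, the $\omega_{\mathsf I}$-hamiltonian vector field of an invariant function need not be tangent to the zero locus of $\mu_{\mathsf J}$ and $\mu_{\mathsf K}$.

For an explicit counterexample, let the circle act on $M=\CC^d\times\CC^d$, $d\ge3$, with weights $1$ and $-1$. Then $M_0=Y_d$ with all $k_i=1$. For the holomorphic function $f=a_1b_2$, the reduced bracket $\{f,\bar f\}$ is a constant multiple of the squared norm of the part of $df$ orthogonal to $d(\sum a_ib_i)$, namely
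\[
|a_1|^2+|b_2|^2-\frac{|a_1\bar a_2+b_2\bar b_1|^2}{|a|^2+|b|^2}.
\]
This function is homogeneous of degree two. If it were the restriction of a smooth function on $M$, it would agree on the zero level with a quadratic form. By averaging over the diagonal torus, we could take that form to be a linear combination of the $|a_i|^2$, $|b_i|^2$, $a_ib_i$, $\bar a_i\bar b_i$. At the points $a=(a_1,a_2,0,\dots,0)$, $b=(0,0,|a|,0,\dots,0)$, such a form is a linear combination of $|a_1|^2$ and $|a_2|^2$. But there our function equals
\[
|a_1|^2-\frac{|a_1|^2|a_2|^2}{2(|a_1|^2+|a_2|^2)} .
\]

The same cone shows that the tameness hypothesis is needed. Let $r$ be the distance to the vertex. Consider the functions $c+h$, where $c$ is constant, $h$ is smooth away from the vertex, and $|\nabla^kh|=O(r^{2-k})$ as $r\to0$ for all $k\ge0$. They form an algebra of continuous functions. It is closed under all three brackets, since the Poisson tensors are parallel. It contains the holomorphic functions for each of the three complex structures, since these are convergent series in quadratic invariants. By Corollary \ref{hk}, this smooth structure is not tame. Whether Hitchin's metric admits a non-tame smooth structure with these properties is not decided here.

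\end{document}
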